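\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\diam}{diam}

\title{Efficient Fillings of Regular Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gromov conjectured that a null-cobordant manifold of bounded local geometry and volume $V$ bounds a manifold of bounded local geometry and volume $O(V)$. We prove this linear bound for the finite regular covers of any closed oriented surface or $3$-manifold, with no condition on the deck group. This includes families of expanders, such as the principal congruence covers of an arithmetic hyperbolic $3$-manifold. The main step is to construct a homology of linear size between a regular cover of degree $d$ and $d$ disjoint copies of its base.
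\end{abstract}

\section{Introduction}

This paper is about the size of the smallest manifold bounded by a given surface or $3$-manifold. All manifolds will be compact, oriented and PL triangulated, and they may be disconnected. The \emph{size} $|M|$ of a manifold is its number of top-dimensional simplices. We say that $M$ has \emph{geometry bounded by $D$} if every vertex lies in at most $D$ of these simplices. A \emph{filling} of a closed manifold $M$ is a manifold $W$ whose boundary, with its orientation and triangulation, is $M$. We want to estimate
\[ \Fill_D(M)=\min\{\,|W| \;:\; W \text{ is a filling of $M$ with geometry bounded by } D\,\}. \]

\begin{example}\label{polygon}
Let $M$ be a circle with $V$ edges. The cone on $M$ has only $V$ triangles, but they all meet at one vertex. If we instead triangulate a $V$-gon by a zigzag of diagonals, every vertex lies in at most three triangles. So $\Fill_3(M)\leq V$.
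\end{example}

\begin{example}\label{congruence}
Let $N$ be a closed arithmetic hyperbolic $3$-manifold and let $M$ range over its principal congruence covers, with the lifted triangulations. Each $M$ has a filling by Rokhlin's theorem. The $1$-skeleta of these covers are expanders \cite{clozel}, so one cannot build a filling by cutting $M$ in half along a small surface and applying induction. We will show that they nevertheless have fillings of bounded geometry and size $O(|M|)$.
\end{example}

\subsection{Relation to Gromov's conjecture}

Gromov raised the question of the size of null-cobordisms in \cite{gromov96, gromov99}. In terms of triangulations, his conjecture reads as follows.

\begin{conjecture}[Gromov]\label{conj}
For all $n$ and $D$ there are $C$ and $D'$ such that every null-cobordant $n$-manifold $M$ with geometry bounded by $D$ satisfies $\Fill_{D'}(M)\leq C|M|$.
\end{conjecture}

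For $3$-manifolds, Costantino and Thurston \cite{CT} proved a quadratic bound and asked for the true rate of growth. Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} obtained a polynomial bound for smooth manifolds of every dimension. Manin and Weinberger improved it to $C_\epsilon|M|^{1+\epsilon}$ in an appendix to that paper, and treated PL manifolds in \cite{MW}. We know of no published linear bound for the covers in Example \ref{congruence}.

A different linear statement is due to Cha \cite{cha} in dimension $3$ and to Cha and Lim \cite{chalim} in general; see also \cite{lim}. They construct bordisms of linear size over an acyclic group. These end at a manifold whose reference map is trivial, and do not fill that manifold.

\subsection{Statement of results}

We prove the conjectured bound for regular covers in dimensions $2$ and $3$.

\begin{thmx}\label{thma}
For all $D$ and $\epsilon>0$ there are $C$ and $D'$ with the following property. Let $N$ be a closed manifold of dimension $2$ or $3$ with geometry bounded by $D$. Then every finite regular cover $M$ of $N$ satisfies
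\[ \Fill_{D'}(M)\leq C\,|N|^{\epsilon}\,|M|. \]
In particular, the regular covers of a fixed $N$ have fillings of linear size.
\end{thmx}

Taking $M=N$ recovers the Manin--Weinberger bound in these dimensions. For fixed $N$ the order of growth is optimal, since every simplex of $M$ is a face of the filling. We do not prove Conjecture \ref{conj} in general: the argument depends both on the symmetry of $M$ and on its dimension.

Most of the work takes place with chains, and there we allow a few vertices to lie in many simplices. For a chain $c=\sum c_s s$, define the \emph{degree} of a vertex and the \emph{$p$-energy} of $c$ by
\[ \deg_c(v)=\sum_{s\ni v}|c_s|, \qquad E_p(c)=\sum_v \deg_c(v)^p. \]
The cone on $M$ has $p$-energy about $|M|^p$. A chain bounded by $M$ whose $p$-energy is linear for some $p>1$ can be turned into a filling of linear size. So Theorem \ref{thma} will follow from the next result.

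\begin{thmx}\label{thmb}
There is an absolute constant $p>1$ such that the following holds. Let $N$ be a closed manifold of dimension $2$ or $3$ with geometry bounded by $D$, and let $M\to N$ be a regular cover with finite deck group $G$. Then there is a homology $c$ from $M$ to the disjoint union of $|G|$ copies of $N$ with $E_p(c)\leq C|M|$. The constant $C$ depends only on $D$.
\end{thmx}

The difficulty is the uniformity in $G$. Passing through an intermediate cover costs a multiple of $|M|$, so we can afford only boundedly many intermediate covers. We give one construction for deck groups that are small compared with the base, one for nilpotent groups, and one for simple groups. The last uses the classification of finite simple groups.

Several ingredients are borrowed. Rounding a real chain to an integral one is a basic step in \cite{CDMW}. For nilpotent groups we add up homologies between approximations at dyadic scales, as Young does in \cite{young}, and the approximations come from the random partitions of Calinescu, Karloff and Rabani \cite{CKR}. For simple groups we compare a diagonal action with its two factors and then cancel one of them. This device goes back to Mather \cite{mather} and to Baumslag, Dyer and Heller \cite{BDH}, and a quantitative form of it is used in \cite{cha}. The passage from chains to manifolds is the classical resolution of singularities by filling links \cite{sullivan}.

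\subsection{Outline of the paper}

Section \ref{setup} fixes our conventions for chains and covers. In Section \ref{proofb} we give the three constructions and combine them to prove Theorem \ref{thmb}. In Section \ref{proofa} we convert chains of small energy into manifolds and deduce Theorem \ref{thma}.

\section{Combinatorial setup}\label{setup}

A \emph{$k$-simplex} is a tuple $(v_0,\dots,v_k)$ of vertices, drawn from an unlimited supply. Tuples with two equal consecutive entries are set to zero, and the boundary is the usual alternating sum. Our chains have dimension at most $4$ and, unless we say otherwise, integer coefficients. We write $|c|=\sum|c_s|$. We always take $1\leq p\leq 2$. The energy $E_p$ increases with $p$ and is additive on chains with disjoint vertex sets, and $E_p^{1/p}$ satisfies the triangle inequality.

Two maps $\pi,\pi'$ of vertices are joined by the \emph{prism}
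\[ H(\pi,\pi')(v_0,\dots,v_k)=\sum_i(-1)^i(\pi v_0,\dots,\pi v_i,\pi'v_i,\dots,\pi'v_k). \]
It vanishes if $\pi=\pi'$. For a cycle $z$ it gives a homology from $\pi z$ to $\pi'z$. If both maps are at most $t$-to-one, then H\"older's inequality gives
\begin{equation}\label{prism}
E_p\big(H(\pi,\pi')z\big)\leq C\,t^{p-1}E_p(z).
\end{equation}
Taking $\pi$ to be the identity and $\pi'$ to be constant, we see that a cycle $z$ of positive dimension and bounded degrees bounds a chain with $E_p\leq C|z|^p$. We call this chain the \emph{cone} on $z$. We will also use the Eilenberg--Zilber cross product, which satisfies $\deg_{c\times c'}(v,v')\leq C\deg_c(v)\deg_{c'}(v')$.

Until the end of Section \ref{proofb}, the dimension $n$ is $2$ or $3$, and $K$, $K'$ denote finite covers of the $n$-manifold $N$. Order the vertices of $N$. This orders the vertices of every simplex of $K$, and so defines a fundamental cycle $[K]$. We write $t\cdot K$ for the disjoint union of $t$ copies of $K$.

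\begin{notation}
For cycles $z$ and $z'$, write $z\sim_V z'$ if $z-z'=\partial c$ for a chain with $E_p(c)\leq CV$. Here $p>1$ is an absolute constant and $C$ depends only on $D$. Write $K\sim K'$ if $[K]\sim_V[K']$ with $V=|K|+|K'|$.
\end{notation}

By \eqref{prism}, isomorphic covers are related by $\sim$. We may therefore cancel from both sides a common summand of comparable size. We may also take the disjoint union of any number of relations with the same constants. We will only ever compose boundedly many relations, all of comparable size.

A \emph{cocycle} on $K$ with values in a finite group $G$ consists of elements $g_{uv}\in G$, for $u,v$ in a common simplex, with $g_{uv}g_{vw}=g_{uw}$ on each simplex. Given a finite $G$-set $F$, it defines a cover $K_F\to K$ with vertex set $K^{(0)}\times F$. The sum of the lifts of a simplex is the chain map
\[ \lambda(v_0,\dots,v_k)=\sum_{x\in F}\big((v_0,x),(v_1,g_{v_1v_0}x),\dots,(v_k,g_{v_kv_0}x)\big). \]
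Every regular cover with group $G$ has the form $K_G$. Let $\lambda_0$ be the chain map of the trivial cocycle, so that $\lambda_0[K]=[\,|F|\cdot K]$.

The next lemma says that $\lambda$ and $\lambda_0$ can be made to agree on edges as well as on vertices.

\begin{lemma}\label{edges}
One can assign to each edge $e$ a $2$-chain $h(e)$ on the vertices above $e$, depending only on the value of the cocycle on $e$, such that $\partial h(e)=(\lambda-\lambda_0)(e)$. The degrees of $h(e)$ are bounded by an absolute constant.
\end{lemma}

\begin{proof}
More generally, a $1$-cycle with bounded degrees bounds a $2$-chain with bounded degrees on the same vertices. The identity $\partial(u,v,u)=(u,v)+(v,u)$ lets us assume that its coefficients are positive. The cycle is then a sum of closed circuits, which we fill by zigzags as in Example \ref{polygon}. Apply this to the cycle $(\lambda-\lambda_0)(e)$, whose degrees are at most $2$.
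\end{proof}

Set $h=0$ on simplices of all other dimensions, and define
\begin{equation}\label{phi}
\phi=\lambda-\lambda_0-\partial h-h\partial .
\end{equation}
This chain map vanishes in dimensions $0$ and $1$. The chain $\phi(\sigma)$ has bounded degrees, is supported above the vertices of $\sigma$, and depends only on the restriction of the cocycle to $\sigma$. Since $n\geq 2$, we have $\phi[K]=[K_F]-[\,|F|\cdot K]$.

\section{The proof of Theorem \ref{thmb}}\label{proofb}

In the notation above, Theorem \ref{thmb} takes the following form.

\begin{theorem}\label{transfer}
If $M\to N$ is a regular cover with group $G$, then $M\sim|G|\cdot N$.
\end{theorem}

We treat small groups, nilpotent groups and simple groups in turn. Then we show that every finite group has a subnormal series of bounded length with factors of these three kinds.

\subsection{Small groups}

\begin{lemma}\label{small}
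Let $K$ carry a cocycle with values in a group $Q$, where $|Q|^9\leq|K|$. Then $K_F\sim|F|\cdot K$ for every finite $Q$-set $F$.
\end{lemma}

\begin{proof}
We may treat the orbits of $F$ separately, so assume $|F|\leq|Q|$. We will show that, up to $\sim_{|K||F|}$, the cycle $\phi[K]$ depends only on how many simplices of $K$ carry each possible cocycle.

A \emph{labelled $k$-simplex} is a $Q$-valued cocycle on the standard $k$-simplex. There are $|Q|^k$ of them, and they generate the bar complex $B_*$ of $Q$. Call a finite list $\mathcal T$ of signed labelled $n$-simplices \emph{closed} if its sum is a cycle in $B_n$. Give the members of such a list disjoint sets of vertices, and let $\Phi$ be the signed sum of their images under $\phi$.

Since $\mathcal T$ is closed, the $(n-1)$-faces of its members can be matched in pairs with equal labels and opposite signs. Let $S_\sigma$ be the set of faces with label $\sigma$. Let $a_\sigma$ be the $1$-chain on the vertex set $S_\sigma$ that joins the negative face of each pair to the positive one. There is a natural map $\iota$ from $S_\sigma\times(\{0,\dots,n-1\}\times F)$ to the vertices above the members of $\mathcal T$. Because $n-1\leq2$, the chain $\phi(\sigma)$ is a cycle. Hence
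\[ R(\mathcal T)=\Phi-\sum_\sigma\iota\big(a_\sigma\times\phi(\sigma)\big) \]
is an $n$-cycle. It has bounded degrees and at most $4|\mathcal T||F|$ vertices. We need two facts about it, both with $V=|\mathcal T||F|$.

First, changing the matching does not change $R(\mathcal T)$ up to $\sim_V$. Indeed, if $a'_\sigma$ comes from another matching, then $a_\sigma-a'_\sigma=\partial b_\sigma$ for a chain $b_\sigma$ of bounded degrees, by the proof of Lemma \ref{edges}. Up to sign, the required homology is $\sum_\sigma\iota(b_\sigma\times\phi(\sigma))$.

Second, suppose that $\mathcal T$ lists the top simplices of a closed manifold $Y$ of bounded geometry carrying a cocycle, and match the faces as they are glued in $Y$. The gluing map on vertices has bounded fibers. It sends $\Phi$ to $\phi[Y]$, and it sends the other terms of $R(\mathcal T)$ to prisms between equal maps. So $R(\mathcal T)\sim_V\phi[Y]$ by \eqref{prism}. If $Y$ is the boundary of a labelled $(n+1)$-simplex $\tau$, then $\phi[Y]=\partial\phi(\tau)$, and so $R(\mathcal T)\sim_V0$. The same gluing shows that $R(\mathcal T)\sim_V0$ when $\mathcal T$ consists of a labelled simplex and its negative.

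Now let $z\in B_n$ be the sum of the list $\mathcal T_K$ of top simplices of $K$. A labelled simplex can be extended over a new initial vertex in $|Q|$ ways. Averaging these extensions gives a rational chain $w$ with $\partial w=z$ and $|w|\leq|K|$. Round the coefficients of $w$ towards zero to get an integral chain $u$. Then
\[ z=\partial u+r,\qquad |u|\leq|K|,\qquad |r|=|\partial(w-u)|\leq5|Q|^4 . \]
Let $\mathcal T_u$ list the signed faces of the simplices of $u$, and let $\mathcal T_r$ list the simplices of $r$, both with multiplicity. The combined list $\mathcal T_K\sqcup-\mathcal T_u\sqcup-\mathcal T_r$ has at most $C|K|$ members. Its sum is zero, so it can be split into cancelling pairs. Comparing the two resulting matchings, and using the facts above with $V=|K||F|$, we get
\[ \phi[K]\sim_V R(\mathcal T_K)\sim_V R(\mathcal T_u)+R(\mathcal T_r)\sim_V R(\mathcal T_r). \]
Finally, the cone on $R(\mathcal T_r)$ has $2$-energy at most $C|Q|^8|F|^2\leq C|K||F|$.
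\end{proof}

\subsection{Nilpotent groups}

Here the group may be much larger than the base. We use instead that the part of the cover above one simplex has polynomial growth.

Let $\Gamma$ be a finite graph. A \emph{chain in $\Gamma$} is a chain each of whose simplices has all its vertices in one component of $\Gamma$. For $0<\alpha\leq1$, put
\[ I_\alpha(c)=E_{1+\alpha}(c)+\sum_s|c_s|(\diam s)^\alpha . \]

\begin{lemma}\label{growth}
For all $e\geq1$ and $0<\alpha\leq1$ there are $0<\beta\leq\alpha$ and $C$ with the following property. Suppose that balls of radius $r\geq 1$ in $\Gamma$ have at most $(2r)^e$ vertices. Then every cycle $z$ in $\Gamma$ of dimension $1$, $2$ or $3$ bounds a chain $c$ in $\Gamma$ with $I_\beta(c)\leq CI_\alpha(z)$.
\end{lemma}

\begin{proof}
Order the vertices uniformly at random. For each $j\geq1$, independently choose a uniformly random integer $r_j\in[2^j,2^{j+1})$, and let $\pi_j(x)$ be the first vertex of the ball $B(x,r_j)$. Let $\pi_0$ be the identity. If $x$ and $y$ are adjacent, then $\pi_j(x)=\pi_j(y)$ whenever the first vertex of $B(x,r_j+1)$ lies in $B(x,r_j-1)$. Therefore
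\[ \mathbb P\big(\pi_j(x)\neq\pi_j(y)\big)\leq2^{-j}\sum_{r=2^j}^{2^{j+1}-1}\log\frac{|B(x,r+1)|}{|B(x,r-1)|}\leq C2^{-j/2}. \]

Say that a simplex $s$ of $z$ is \emph{active at scale $j\geq0$} if $\pi_j$ or $\pi_{j+1}$ is nonconstant on it. This has probability at most
\[ \min\big(1,\,C2^{-j/2}\diam s\big)\leq C\big(2^{-j/2}\diam s\big)^{\alpha/2}. \]
Let $m_j$ be the sum of $|z_s|(\diam s)^{\alpha/2}$ over the simplices active at scale $j$. The expectation of $\sum_j2^{j\alpha/8}m_j$ is at most $CI_\alpha(z)$. We can therefore fix the random choices so that
\[ m_j\leq C2^{-j\alpha/8}I_\alpha(z)\qquad\text{for all } j. \]

Let $c_j=H(\pi_j,\pi_{j+1})z$. Only active simplices contribute to $c_j$, because the prisms over the others are degenerate. For large $j$ the map $\pi_j$ is constant on each component, so $\pi_jz=0$ and $c_j=0$. Hence $c=-\sum_jc_j$ has boundary $z$.

The simplices in the prism over $s$ have diameter at most $C2^j\diam s$. If $\beta\leq\alpha/16$, the second term of $I_\beta(c)$ is thus at most $C\sum_j2^{j\beta}m_j\leq CI_\alpha(z)$. For the first term, note that $\pi_j$ is at most $2^{(j+2)e}$-to-one. Using \eqref{prism}, we have
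\[ E_1(c_j)\leq C2^{-j\alpha/8}I_\alpha(z),\qquad E_{1+\alpha}(c_j)\leq C2^{je\alpha}I_\alpha(z). \]
Put $t=1/(16e+16)$ and $\beta=t\alpha$. By H\"older's inequality,
\[ E_{1+\beta}(c_j)\leq E_1(c_j)^{1-t}E_{1+\alpha}(c_j)^t\leq C2^{-j\alpha/32}I_\alpha(z). \]
The triangle inequality for $E_{1+\beta}^{1/(1+\beta)}$ completes the proof.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $U$ be a normal subgroup of a finite group $P$, nilpotent of class at most an absolute constant. Let $g$ and $g'$ be $P$-valued cocycles on $K$ that agree modulo $U$. Then for every finite $P$-set $F$, the two covers of $K$ with fiber $F$ are related by $\sim$. In particular, $K_F\sim|F|\cdot K$ if $P$ is abelian.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the two lifting maps. For a simplex $\sigma=(v_0,\dots,v_k)$ of $K$, let $\Gamma_\sigma$ be the graph on $\{v_0,\dots,v_k\}\times F$ formed by the edges of both covers. Relabel the vertex $(v_i,x)$ as $(i,g'_{v_0v_i}x)$. Along each edge, the second coordinate is then either unchanged or multiplied by one of the elements
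\[ g'_{v_0v_i}\,g_{v_iv_j}\,g'_{v_jv_0}\in U. \]
Up to inverses there are at most six of these. Free nilpotent groups have polynomial growth, so $\Gamma_\sigma$ satisfies the hypothesis of Lemma \ref{growth} with an absolute constant $e$.

We construct a chain homotopy $k_*$ from $\lambda'$ to $\lambda$ by induction on dimension, starting with $k_*=0$ on vertices. Given $\sigma$, the chain $(\lambda-\lambda')(\sigma)-k_*(\partial\sigma)$ is a cycle in $\Gamma_\sigma$. The graphs of the faces of $\sigma$ are subgraphs of $\Gamma_\sigma$, so by induction this cycle has $I_\alpha\leq C|F|$ for an absolute $\alpha>0$. Let $k_*(\sigma)$ be the chain given by Lemma \ref{growth}.

After at most three steps, we have $E_p(k_*(\sigma))\leq C|F|$ for every $n$-simplex $\sigma$, with an absolute $p>1$. Each vertex occurs in at most $D$ of these chains, so $E_p(k_*[K])\leq C|K||F|$. For the last statement, take $U=P$ and let $g'$ be trivial.
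\end{proof}

\subsection{Simple groups}

Let $G$ be simple and let $X=G/P$ for a large subgroup $P$. We will compute the cover $K_{X\times X}$ in two ways. It differs from a trivial cover by two contributions, one from each factor $X$. On the other hand, it is a cover of $K_X$ with structure group $P$, and the previous lemmas will remove one of these contributions. This forces the other to vanish. The first computation holds for any group.

\begin{lemma}\label{diagonal}
For every $G$-valued cocycle on $K$ and every finite $G$-set $X$,
\[ K_{X\times X}\,\sqcup\,|X|^2\cdot K\;\sim\;2|X|\cdot K_X . \]
\end{lemma}

\begin{proof}
Put $V=|K||X|^2$ and take $F=X$ in \eqref{phi}. Let $\Delta$ be the Alexander--Whitney diagonal. For chain maps $f$ and $f'$, let $f*f'$ be the cycle obtained by applying the cross product to $(f\otimes f')\Delta[K]$.

By acyclic models, the cross product of $\Delta[K]$ is homologous to the diagonal copy of $[K]$ in the simplicial set $K\times K$. The homology consists of a fixed chain in $\sigma\times\sigma$ for each top simplex $\sigma$. Its lift to $K_X\times K_X$ has bounded degrees and at most $CV$ vertices. Hence $\lambda*\lambda\sim_V[K_{X\times X}]$. Replacing one or both factors by a trivial cover gives
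\[ \lambda*\lambda_0\sim_V\lambda_0*\lambda\sim_V[\,|X|\cdot K_X],\qquad\lambda_0*\lambda_0\sim_V[\,|X|^2\cdot K]. \]

It remains to show that $f*f\sim_V0$ for $f=\lambda-\lambda_0$. The maps $f\otimes f$ and $\phi\otimes\phi$ are joined by the chain homotopy $h\otimes f+\phi\otimes h$, with the usual signs. Applied to $\Delta[K]$, this gives a homology from $f*f$ to $\phi*\phi$, again with bounded degrees and at most $CV$ vertices. Since $n\leq3$, every term of $\Delta[K]$ has a factor of dimension at most $1$. So $\phi*\phi=0$.
\end{proof}

For groups of Lie type, $P$ will be a parabolic subgroup. The structure theory and order formulas used below can be found in \cite{carter, MT}.

\begin{lemma}\label{lie}
There are absolute constants $s$ and $\gamma>0$ such that every sufficiently large finite simple group $G$ of Lie type has a subgroup $P=U\rtimes L$ with the following properties:
\begin{enumerate}
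\item $U$ is nilpotent of class at most $s$;
\item $L$ is abelian, or $|L|^9\leq[G:P]$;
\item $[G:P]^2\leq|G|^{1-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ as the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group, modulo its center. Let $\ell$ be the rank, $\mathcal W$ the Weyl group and $q$ the usual parameter, which is irrational for the Suzuki and Ree groups. The center has order at most $\ell+1$, prime to the characteristic.

Let $P=U\rtimes L$ be the Levi decomposition of a standard parabolic subgroup of $G$. Every Bruhat cell of $G/P$ has at most $|U|$ points, and the largest has exactly $|U|$. Since $|G|=[G:P]\,|U|\,|L|$, it follows that
\[ |G|/|L|\;\leq\;[G:P]^2\;\leq\;|\mathcal W|\,|G|/|L|. \]
So the third property follows from $|L|\geq|\mathcal W||G|^\gamma$, and the inequality in the second follows from $|L|^{19}\leq|G|$. We will use that a connected reductive group of rank $\ell$ with $\nu$ positive roots has between $q^\nu(q-1)^\ell$ and $(q+1)^{2\nu+\ell}$ fixed points, including a unipotent subgroup of order $q^\nu$.

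Suppose first that $\ell$ exceeds a large absolute constant $\ell_0$. Then the group is classical and $q\geq2$. Delete from the Dynkin diagram a set of at most $500$ nodes, invariant under the Steinberg endomorphism, so that every remaining component has at most $\ell/200$ nodes. Let $P$ be the corresponding parabolic. The coefficients of the highest root are at most $2$, so $U$ has class at most $1000$. A connected classical diagram with $t$ nodes has between $t^2/2$ and $t^2$ positive roots, and some remaining component has at least $\ell/1000$ nodes. Hence, for an absolute $a>0$,
\[ q^{a\ell^2}\leq|L|\leq q^{\ell^2/50+2\ell},\qquad q^{\ell^2/2}\leq|G|\leq q^{6\ell^2},\qquad|\mathcal W|\leq2^\ell(\ell+1)!\,. \]
Both inequalities for $|L|$ hold once $\ell_0$ is large enough.

If $\ell\leq\ell_0$, let $P$ be a Borel subgroup. Then $U$ has bounded class, $|\mathcal W|$ is bounded, and $L$ is abelian of order at least $(q-1)^\ell/(\ell+1)$. Also $|G|$ is at most a bounded power of $q+1$. So $|L|\geq|\mathcal W||G|^\gamma$ for a small absolute $\gamma$ and all large $G$.
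\end{proof}

\begin{proposition}\label{simple}
Let $K$ carry a cocycle with values in a nonabelian finite simple group $G$. Then $K_G\sim|G|\cdot K$.
\end{proposition}

\begin{proof}
For any $G$-set $X$, the cycles $[K_X]$ and $[\,|X|\cdot K]$ have the same projection to $K$. By \eqref{prism}, they are joined by a homology with
\begin{equation}\label{crude}
E_p\leq C|K||X|^p .
\end{equation}
With $X=G$, this proves the proposition for groups of bounded order. By the classification, we may now assume that $G$ is a large group of Lie type or a large alternating group.

We claim that there are a subgroup $P$ and an integer $m\geq1$ such that $X=G/P$ satisfies
\begin{equation}\label{three}
K_G\sim|P|\cdot K_X,\qquad m\cdot K_{X\times X}\sim m|X|\cdot K_X,\qquad m|X|^2\leq|G|^{1-\gamma},
\end{equation}
with an absolute $\gamma>0$. To prove this, note that $K_G\to K_X$ is a regular cover with group $P$, and that $K_{X\times X}\to K_X$ is the associated cover with fiber the $P$-set $X$.

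If $G$ is of Lie type, take $m=1$ and let $P=U\rtimes L$ be as in Lemma \ref{lie}. By Lemma \ref{nilpotent}, we may replace the $P$-valued cocycle on $K_X$ by its projection to $L$. We may then replace it by the trivial cocycle, using Lemma \ref{nilpotent} if $L$ is abelian and Lemma \ref{small} otherwise. This applies to both of the fibers $P$ and $X$, and so proves \eqref{three}.

If $G=A_k$, divide the $k$ letters into $40$ nearly equal sets, and let $P=P_1\times\dots\times P_{40}$ be the product of their alternating groups. As $k\to\infty$,
\[ |X|\leq2^{40}40^k=|G|^{o(1)},\qquad|P_j|=|G|^{1/40+o(1)}. \]
Take $m=\lceil|G|^{1/2}\rceil$, so that the inequality in \eqref{three} holds. For the first relation, divide $K_G$ by the factors $P_j$ one at a time. The $j$th step is Lemma \ref{small} over the base $|P_1\cdots P_{j-1}|\cdot(K_G/P_1\cdots P_j)$, whose size is at least $|G|/|P_j|\geq|P_j|^9$.

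For the second relation, work over $K'=m\cdot K_X$ and treat each orbit $P/A$ of $P$ on $X$ separately. Put $A^j=AP_1\cdots P_j$, and consider the tower of covers
\[ K'_{P/A^{j-1}}\to K'_{P/A^j},\qquad1\leq j\leq40. \]
The kernel of the projection $A^{j-1}\to P_j$ commutes with $P_j$. It is therefore normal in $A^j$ and acts trivially on the fiber $A^j/A^{j-1}$. So the $j$th cover is defined by a cocycle in a group of order at most $|P_j|^2$. Its base has size at least $m\geq|P_j|^{18}$, and Lemma \ref{small} applies. Taking $[A^{j-1}:A]$ copies of the $j$th relation and composing the $40$ results proves the claim.

Now take $m$ copies of Lemma \ref{diagonal} and substitute the second relation of \eqref{three}. After cancelling a common summand, we obtain
\[ m|X|\cdot K_X\sim m|X|^2\cdot K . \]
Divide the $|P|$ copies of $K_X$ in \eqref{three} into batches of $m|X|$, and apply this relation to each full batch. Fewer than $m|X|$ copies are left over, and to these we apply \eqref{crude}. For $p\leq1+\gamma$ their total energy is at most $Cm|X|^{1+p}|K|\leq C|G||K|$. Hence $|P|\cdot K_X\sim|G|\cdot K$.
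\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem \ref{transfer}]
Take a chief series of $G$. Divide its sequence of factors into as few intervals as possible, subject to the condition that each interval is a single factor or has total order at most $|G|^{1/10}$. Any two adjacent intervals have total order greater than $|G|^{1/10}$, so there are at most $20$ intervals. A nonabelian chief factor is a product of simple groups. If such a factor forms an interval by itself, divide its simple factors into at most $20$ intervals in the same way. We obtain a subnormal series
\[ 1=G_0\lhd G_1\lhd\dots\lhd G_t=G,\qquad t\leq400, \]
in which every factor $Q_i=G_i/G_{i-1}$ is abelian, is simple, or has order at most $|G|^{1/10}$.

The manifold $|G_{i-1}|\cdot(M/G_{i-1})$ is a regular cover of $K=|G_{i-1}|\cdot(M/G_i)$ with group $Q_i$. If $|Q_i|\leq|G|^{1/10}$, then $|K|=|M|/|Q_i|\geq|Q_i|^9$. So one of Lemma \ref{small}, Lemma \ref{nilpotent} and Proposition \ref{simple} gives
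\[ |G_{i-1}|\cdot(M/G_{i-1})\;\sim\;|G_i|\cdot(M/G_i). \]
Both sides have size $|M|$. Composing these $t$ relations proves the theorem.
\end{proof}

\begin{remark}
The bound $n\leq3$ was needed in Lemmas \ref{small} and \ref{diagonal}. In both places the reason is that $\phi$ vanishes only in dimensions $0$ and $1$.
\end{remark}

\section{The proof of Theorem \ref{thma}}\label{proofa}

It remains to replace a chain by a manifold.

\begin{proposition}\label{manifold}
For all $D$ and $p>1$ there are $C$ and $D'$ with the following property. Let $M$ be a closed manifold of dimension $2$ or $3$ with geometry bounded by $D$. If $[M]=\partial c$, then $\Fill_{D'}(M)\leq CE_p(c)$.
\end{proposition}

Theorem \ref{thma} follows at once. Decrease the exponent in Theorem \ref{thmb} so that $p\leq1+\epsilon$, and add to the homology given there a separate cone on each copy of $N$. The result has boundary $[M]$ and energy at most
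\[ C|M|+C|G||N|^p\leq C'|N|^\epsilon|M|. \]

In this section we use ordinary oriented simplices. That is, a tuple with any repeated vertex is zero, and permuting a tuple multiplies it by the sign. Passing to these does not increase degrees. Along the way we will prove the following statement for $0\leq n\leq3$.

\begin{quote}
$(F_n)$\; For all $D$ and $\epsilon>0$ there are $C$ and $D'$ such that $\Fill_{D'}(M)\leq C|M|^{1+\epsilon}$ for every closed $n$-manifold $M$ with geometry bounded by $D$. When $n=0$, we assume that the signs of the points of $M$ add up to zero.
\end{quote}

This is the bound of Manin and Weinberger \cite{MW}. We include a proof because it uses the same construction as Proposition \ref{manifold}. Statement $(F_0)$ is proved by joining the points in pairs.

\subsection{Resolving a chain}

\begin{lemma}\label{resolve}
Let $1\leq n\leq3$, and assume $(F_j)$ for all $j<n$. For every $\eta>0$ there is a $D_0$ such that the following holds. Let $M$ be a closed $n$-manifold with geometry bounded by $D$, and let $[M]=\partial c$. Then there are closed $n$-manifolds $L_v$, indexed by the vertices of $c$, with geometry bounded by $D_0$ and
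\[ |L_v|\leq C\deg_c(v)^{1+\eta}. \]
There is also a cobordism from $M$ to $\bigsqcup_vL_v$, with geometry bounded by $D'$ and size at most $CE_{1+\eta}(c)$. Here $C$ and $D'$ depend on $D$ and $\eta$, but $D_0$ does not depend on $D$.
\end{lemma}

\begin{proof}
Let $M_0$ be a new copy of $M$. Add to $c$ a cylinder from $M$ to $M_0$ and a cone on $M_0$ with a new apex $*$, with signs chosen to give an $(n+1)$-cycle $Z$. The vertices of $M_0$ have bounded degree in $Z$, and $\deg_Z\leq C\deg_c$ on the vertices of $c$. For a face $\sigma$ of $Z$, let $\deg\sigma$ be the total absolute weight of the simplices containing it.

We assign to the faces $\sigma$ manifolds $W_\sigma$ of dimension $n+1-\dim\sigma$, by downward induction. For a top simplex, $W_\sigma$ consists of $|Z_\sigma|$ points with the sign of $Z_\sigma$. For any other face, put
\[ L_\sigma=\bigcup_{\tau\supsetneq\sigma}W_\tau, \]
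and take $W_\sigma$ to be a filling of $L_\sigma$ with new interior vertices. We arrange that $L_\sigma$ is a full subcomplex of $W_\sigma$, by adding a collar if necessary, so that all of these unions are simplicial complexes.

The space $L_\sigma$ is a closed manifold. Indeed, choose collars of the boundaries inductively. Then an interior point of $W_\tau$ has a neighborhood in $L_\sigma$ modelled on $\mathbb R^{\dim W_\tau}\times\partial[0,\infty)^{\tau\setminus\sigma}$. Orient the top pieces of $L_\sigma$ by the incidence signs. These orientations fit together because $\partial^2=0$. When $L_\sigma$ has dimension $0$, its signs add up to zero because $\partial Z=0$. We choose the fillings as follows.
\begin{enumerate}
\item If $\sigma$ is the join of $*$ with a simplex of $M_0$, let $W_\sigma$ be the dual cell of that simplex. Then $L_*$ is the barycentric subdivision of $M_0$.
\item If $\sigma$ lies in $M_0$, then $L_\sigma$ has bounded size. Closed oriented manifolds of dimension $1$, $2$ or $3$ bound, so we can choose $W_\sigma$ from a finite list.
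\item If $\sigma$ has positive dimension and does not lie in the cone on $M_0$, use $(F_j)$ with exponent $1+\eta'$, where $(1+\eta')^3\leq1+\eta$.
\end{enumerate}

A face containing a face of the third kind is again of the third kind. So the geometry of these pieces is bounded in terms of $\eta$ alone. For a vertex $v$ of $c$, the manifold $L_v$ consists only of such pieces, and each of its vertices lies in at most $2^{n+2}$ of them. This gives $D_0$. The sum of $\deg\tau$ over the faces $\tau\supset\sigma$ of one dimension higher is at most $(n+2)\deg\sigma$. Induction on codimension then gives $|L_v|\leq C\deg_c(v)^{1+\eta}$.

Finally, glue together the manifolds $W_v$ for the vertices of $M_0$ and the collars $L_v\times[0,1]$ for the vertices of $c$. By the same local models, the result is an oriented manifold. Up to orientation, its boundary is $L_*\sqcup\bigsqcup_vL_v$. Attach a cylinder joining the barycentric subdivision $L_*$ to $M$. The total size is at most $C|M|+C\sum_v|L_v|$, and $|M|\leq(n+2)|c|$.
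\end{proof}

\subsection{Filling the links}

\begin{lemma}\label{nearlinear}
Statement $(F_n)$ holds for $n\leq3$.
\end{lemma}

\begin{proof}
Use induction on $n$, and assume $\epsilon\leq1$. Let $V=|M|$ and $t=\lceil V^{1/6}\rceil$. We first find a chain bounded by $[M]$ in which $t$ vertices have degree at most $CV^{5/6}$, and the remaining vertices are those of $M$ and have bounded degree.

Map the vertices of $M$ as evenly as possible onto $t$ new vertices. The prism joins $[M]$ to a cycle $y$ on these vertices, with $|y|\leq V$ and degrees at most $CV/t$. Let $w$ be the average of the cones on $y$ with apex at each of the $t$ vertices. This rational chain has boundary $y$ and degrees at most $CV/t$. Round it towards zero to get an integral chain $u$. The remaining cycle $y-\partial u=\partial(w-u)$ has total weight at most $5t^5$, and we cone it off from one of the $t$ vertices. This gives the required chain.

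Apply Lemma \ref{resolve} with $\eta=\epsilon/20$. We obtain a cobordism of size at most $CV^{1+\epsilon}$ from $M$ to manifolds $L_v$ satisfying
\[ \sum_v|L_v|^{1+\epsilon}\leq CV+CV^{\frac16+\frac56(1+\eta)(1+\epsilon)}. \]
The last exponent is less than $1+\epsilon$. So the sum is at most $\frac12V^{1+\epsilon}$ once $V$ exceeds a constant $V_0$, which we choose to work for all manifolds with geometry bounded by $\max(D,D_0)$.

Repeat the construction on every $L_v$ of size greater than $V_0$, and fill the others from a finite list. The sizes of the successive stages are bounded by a geometric series with sum $CV^{1+\epsilon}$. All the intermediate manifolds have geometry bounded by $D_0$, and each vertex lies in at most two of the cobordisms used. So the resulting filling has bounded geometry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{manifold}]
Choose $\eta>0$ with $(1+\eta)^2\leq p$. Apply Lemma \ref{resolve} to $c$, and fill each $L_v$ using $(F_n)$ with exponent $1+\eta$. The filling of $M$ that results has bounded geometry, and its size is at most
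\[ CE_{1+\eta}(c)+C\sum_v\deg_c(v)^{(1+\eta)^2}\leq C'E_p(c).\qedhere \]
\end{proof}

\end{document}
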